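\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\tind{t_{\mathrm{ind}}}
\newcommand\ind[1]{\boldsymbol1[#1]}
\newcommand\rr{\mathbf r+\mathbf r}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\dd{\,\mathrm d}

\begin{document}

\title{Suborders of classical sequential growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical sequential growth models of Rideout and Sorkin
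produce no large region resembling a spacetime. Among the first $n$ points
of any such model, a subposet that approximates a spacetime of dimension at
least two has at most $(\log n)^{1+o(1)}$ points, however the subposet is
selected. The exponent is best possible. The reason is that the relations
spanned by intervals with at least $300\log^2n$ points all lie in one
interval order contained in the random order. We also determine all possible
poset limits of the whole order.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sintro}

Causal set theory, proposed by Bombelli, Lee, Meyer and Sorkin \cite{BLMS},
models spacetime by a locally finite poset. Its basic stochastic dynamics,
the classical sequential growth models, were derived from covariance and
causality conditions by Rideout and Sorkin \cite{RS}; see the surveys
\cite{BL,Surya}. A question that has accompanied these models from the start
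is whether any of them produces posets that resemble a spacetime.
Brightwell and Georgiou \cite{BG} answered it for the poset formed by
\emph{all} of the first $n$ points: this differs from a semiorder in $o(n^2)$
pairs, and so cannot approximate a spacetime of dimension at least two.

Their theorem gives no information on a set of $o(n)$ points. It thus leaves
open whether a spacetime can appear at a smaller scale, in an exceptional
place, or after some of the points are discarded. Ahmed and Rideout \cite{AR}
found numerically that intervals in one of the models have volumes and
heights that fit de Sitter space, while Glaser and Surya \cite{GS} found
numerical evidence against a local spacetime structure in transitive
percolation. Our aim is to settle this local question, for all the models and
all their subposets.

The main results are in Sections \ref{Sinterval} and \ref{Sspace}. We prove
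that, with high probability, two intervals with at least $300\log^2n$ points
each are never unrelated. A refinement of this shows that a subposet
approximating a spacetime has at most $(\log n)^{1+o(1)}$ points
(Theorem \ref{Tspace}). On the other hand, in suitable models every poset
limit is approximated by subposets of any prescribed size that tends to
infinity and is $o(\log n)$ (Theorem \ref{Tsmall}). The upper bounds do not
depend on the parameters of the model, and they hold for a larger class of
random orders. They rest on an urn estimate proved in Section \ref{Stwo}.

In Section \ref{Ssemi} we return to the whole poset and find exactly which
semiorder limits occur.

\section{Preliminaries}\label{Sprel}

We write $[n]:=\{1,\dots,n\}$. Logarithms are natural, and \emph{with high
probability} means with probability tending to $1$ as $n\to\infty$. We
reserve $<$ for the usual order of numbers, and denote partial orders by
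$\prec$.

Subposets are always induced. The \emph{interval} from $a$ to $c$ in a poset
is $I(a,c):=\{x:a\preceq x\preceq c\}$. Two sets are \emph{unrelated} if no
point of one is comparable or equal to a point of the other. An
\emph{interval order} is an order $\lhd$ obtained by giving each point $x$ a
real interval $[\rho_x,\tau_x]$ and letting $x\lhd y$ when $\tau_x<\rho_y$.
Such an order satisfies
\begin{equation}\label{ferrers}
 a\lhd c\ \text{ and }\ a'\lhd c'
 \quad\Longrightarrow\quad a\lhd c'\ \text{ or }\ a'\lhd c .
\end{equation}
It is a \emph{semiorder} if the intervals can be chosen of equal length.

We use poset limits as defined in \cite{BG,Jposet}. For finite posets $H$ and
$Q$, let $\tind(H,Q)$ be the probability that a uniformly random injection
$H\to Q$ is an isomorphism onto its image. Posets $Q_n$ with $|Q_n|\to\infty$
converge to the poset limit $\Pi$ if $\tind(H,Q_n)\to\tind(H,\Pi)$ for every
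$H$. Every poset limit is the limit of such a sequence. A probability space
with a measurable partial order defines a poset limit, for which
$\tind(H,\Pi)$ is the corresponding probability for $|H|$ independent random
points. We let $\rr$ denote the union of two unrelated chains with $r$ points
each.

\begin{example}\label{Espace}
Let $\Omega$ be a non-empty open set of finite volume in a strongly causal
spacetime of dimension at least two, for instance Minkowski or de Sitter
space. The normalized volume and the chronological order define a poset limit
$\Pi_\Omega$, which we call a \emph{spacetime limit}. It is the limit of the
posets obtained by sprinkling more and more random points into $\Omega$.

By strong causality, the order near any point agrees with that of a convex
normal neighbourhood. Hence $\Omega$ contains two unrelated non-empty open
sets. Each of them contains $r$ non-empty open sets lying one after the other
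in the chronological order. Consequently,
\begin{equation}\label{positive}
 \tind(\rr,\Pi_\Omega)>0,\qquad r\ge1.
\end{equation}
This is the only property of spacetimes that we use.
\end{example}

Given sets $S_j\subseteq[j-1]$ for $j\in[n]$, draw an edge $i\to j$ whenever
$i\in S_j$; we call $i$ a \emph{parent} of $j$, and $j$ a \emph{child} of
$i$. Let $i\prec j$ if there is a directed path from $i$ to $j\ne i$. We call
$P_n:=([n],\prec)$ a \emph{uniform growth order} if, conditionally on all the
sizes $|S_j|$, the sets $S_j$ are independent and uniformly distributed among
the subsets of $[j-1]$ with these sizes. The joint distribution of the sizes
is arbitrary.

A \emph{classical sequential growth model} is given by weights
$t_0,t_1,\ldots\ge0$ with $t_0+t_1>0$. Here the sets $S_j$ are independent,
$S_1=\emptyset$, and for $m\ge1$ and $S\subseteq[m]$,
\begin{equation}\label{csg}
 \P(S_{m+1}=S)=\frac{t_{|S|}}{\lambda(m)},
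 \qquad \lambda(m):=\sum_k\binom mk t_k .
\end{equation}
The resulting poset $P_n$ is a uniform growth order; we call it a \emph{csg
order}. (The case $t_0=0$ gives the originary models.) When we consider a
sequence $(P_n)$, the model may depend on $n$.

\begin{example}\label{Eperc}
If $t_k=(p/(1-p))^k$, then the edges appear independently with probability
$p$. This is \emph{transitive percolation}, or the random graph order, and we
denote it by $P_{n,p}$. A path between two points of a block of consecutive
integers stays in the block. Thus disjoint blocks of length $m$ in $P_{n,p}$
induce independent copies of $P_{m,p}$.
\end{example}

Finally, for $a,m\in[n]$, let
\[
 U_a(m):=\{x\in[m]:x\succeq a\},\qquad F_a(m):=|U_a(m)|.
\]

\section{Successors of two points}\label{Stwo}

We show here that the successors of one point are unlikely to overtake those
of another, and that an interval avoiding the successors of a point is
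unlikely to be large. The first part uses the standard martingale of
P\'olya's urn. The second explores the predecessors of a point backwards in
time, as is done for random acyclic digraphs of fixed degree in \cite{Jdag}.
Write $x^{(s)}:=x(x+1)\cdots(x+s-1)$.

\begin{lemma}\label{Lurn}
Let $P_n$ be a uniform growth order with non-random sizes $|S_j|$. Fix
$a,b\le m\le n$ and an integer $s\ge1$, and condition on $S_1,\dots,S_m$. Put
\[
 Z(j):=|U_a(j)\cup U_b(j)|,\qquad X:=|U_a(m)\setminus U_b(m)|,\qquad
 \pi_s:=\frac{X^{(s)}}{Z(m)^{(s)}} .
\]
\begin{enumerate}
\item The probability that $Z(j)\ge6F_b(j)$ for some $j\ge m$ is at most
$(6/5)^s\pi_s$.
\item If $m<c\le n$ and $u>0$, then
\[
 \P\Bigl(b\not\preceq c\ \text{ and }\
 |I(a,c)\cap(m,c)|\ge2s\log\frac{Z(c)}{Z(m)}+u\Bigr)\le\pi_s+e^{-u}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=U_a(n)\cup U_b(n)$, and condition further on the numbers
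$d_j:=|S_j\cap V|$ for $j>m$. A point $j>m$ belongs to $V$ if and only if
$d_j\ge1$, so $V$ is now fixed. Moreover, by induction on $j$, the event on
which we condition is the intersection of the events $|S_j\cap V|=d_j$ for
this fixed set $V$. Hence the sets $S_j\cap V$, $j>m$, remain independent,
and each is uniform among the subsets of $V\cap[j-1]$ of size $d_j$.

A path starting in $V$ stays in $V$, so we may discard all other points.
Relabel $V$ as $1,2,\dots$ in increasing order, and let $z:=Z(m)$. In the new
labels, every $j>z$ has a uniformly random set $S'_j\subseteq[j-1]$ of
parents, of some fixed size at least $1$, and these sets are independent.
Colour the points of $U_b(n)$ blue and the others red. Then $j>z$ is red if
and only if all points of $S'_j$ are red.

(i) Let $X_j$ be the number of red points in $[j]$, so $X_z=X$. Given
$S'_{z+1},\dots,S'_j$, the point $j+1$ is red with probability at most
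$X_j/j$. Therefore the conditional expectation of $X_{j+1}^{(s)}$ is at most
$X_j^{(s)}(1+s/j)$. Since $(j+1)^{(s)}=j^{(s)}(1+s/j)$, it follows that
\begin{equation}\label{mart}
 M_j:=X_j^{(s)}/j^{(s)},\qquad j\ge z,
\end{equation}
is a non-negative supermartingale with $M_z=\pi_s$. Furthermore,
$M_j\ge(X_j/j)^s$. If at most a sixth of the points in $[j]$ are blue, then
$M_j\ge(5/6)^s$, and (i) follows from the maximal inequality.

(ii) If $c\notin V$, then $I(a,c)$ is empty and there is nothing to prove.
Otherwise $c$ has the new label $q:=Z(c)>z$. For $z\le j<q$, define
\[
 T_j:=[j]\cap\bigcup\{S'_v: j<v\le q,\ v\preceq q\}.
\]
Thus $j\prec q$ if and only if $j\in T_j$. Let $\cG_j$ be the $\sigma$-field
generated by the sizes $|T_i|$ for $j\le i<q$ and the events $\{i\in T_i\}$
for $j<i<q$. Both $\cG_j$ and $T_j$ are determined by the sets $S'_v$ with
$v>j$, so they are jointly independent of the colours in $[j]$. Applying a
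fixed permutation of $[j]$ to all these sets preserves their joint
distribution, leaves the generators of $\cG_j$ unchanged, and permutes $T_j$.
Hence, given $\cG_j$, the set $T_j$ is uniform among the subsets of $[j]$ of
its size.

Let $J$ be the largest $j$ with $|T_j|\ge s$, if there is one; then
$\{J=j\}\in\cG_j$. If $q$ is red, then so is every point of every $T_j$.
Consequently, by \eqref{mart},
\begin{equation}\label{wide}
 \P(J\text{ exists and $q$ is red})
 \le\sum_j\P(J=j)\E(X_j/j)^s\le\pi_s .
\end{equation}

Next, let $\xi_j:=\ind{j\in T_j,\ |T_j|<s}$ for $z<j<q$. This variable is
$\cG_{j-1}$-measurable, and $\E(\xi_j\mid\cG_j)\le s/j$. Successive
conditioning gives
\[
 \E\exp\Bigl(\sum_j\xi_j\Bigr)\le\prod_{z<j<q}\Bigl(1+\frac{(e-1)s}j\Bigr)
 \le\exp\Bigl(2s\log\frac qz\Bigr).
\]
Thus $\sum_j\xi_j\ge2s\log(q/z)+u$ with probability at most $e^{-u}$. If $J$
does not exist, then $\sum_j\xi_j$ counts all predecessors of $q$ with new
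label larger than $z$, and these include the points counted in (ii). Since
$b\not\preceq c$ means that $q$ is red, \eqref{wide} completes the proof.
\end{proof}

We now choose the parameters so that the estimate holds for all points
simultaneously. For $n\ge3$, let
\[
 R:=\lceil23\log n\rceil,\qquad
 y_b(m):=\log\Bigl(1+\frac{F_b(m)}{2R}\Bigr).
\]
The function $y_b$ is weakly increasing, and
\begin{equation}\label{ybound}
 0.4<y_b(m)\le\log n\qquad\text{when }F_b(m)\ge R .
\end{equation}

\begin{lemma}\label{Lall}
Let $P_n$ be a uniform growth order, $n\ge3$. With probability at least
$1-3n^{-2}$, the following holds for all $a,b,c,m\in[n]$. If $a\le m<c$,
$F_a(m)\le R\le F_b(m)$ and $b\not\preceq c$, then
\begin{equation}\label{all}
 |I(a,c)|\le101\,\frac{y_b(c)}{y_b(m)}\log n .
\end{equation}
\end{lemma}

\begin{proof}
We may condition on the sizes $|S_j|$. Fix $a,b,m$, and condition on sets
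$S_1,\dots,S_m$ for which $1\le F_a(m)\le R\le F_b(m)$. In Lemma \ref{Lurn}
we then have $X\le R$ and $Z(m)=X+F_b(m)$. Hence, for $s\le R$,
\begin{equation}\label{pis}
 \pi_s\le\Bigl(\frac{2R}{2R+F_b(m)}\Bigr)^s=e^{-sy_b(m)}\le(2/3)^s .
\end{equation}

Use part (i) with $s=R$. The exceptional probability is at most
$(4/5)^R\le n^{-5}$. Use part (ii), for each $c>m$, with $u=6\log n$ and
\[
 s=\Bigl\lceil\frac{6\log n}{y_b(m)}\Bigr\rceil
 \le\frac{7\log n}{y_b(m)}\le R,
\]
where the inequalities follow from \eqref{ybound}. By \eqref{pis}, the
exceptional probability is at most $2n^{-6}$. Summing over $a,b,m$ in the
first case and over $a,b,m,c$ in the second gives at most $3n^{-2}$.

Suppose that no exceptional event occurs, and let $a,b,c,m$ be as in the
statement. Since $6x\le(1+x/2)^5$ for $x\ge1$,
\[
 \log\frac{Z(c)}{Z(m)}\le\log\frac{6F_b(c)}R\le5y_b(c).
\]
The interval $I(a,c)$ has at most $R\le24\log n$ points in $[m]$. Adding the
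points in $(m,c)$ and $c$ itself, we obtain
\[
 |I(a,c)|\le24\log n+70\,\frac{y_b(c)}{y_b(m)}\log n+6\log n+1,
\]
which implies \eqref{all}.
\end{proof}

\section{Large intervals}\label{Sinterval}

We associate an interval order with $P_n$. For $x\in[n]$, define
\[
 \tau_x:=\min\{m\le n:F_x(m)\ge R\},\qquad
 \rho_x:=\min\{\tau_b:b\not\prec x\},
\]
with $\min\emptyset:=n+1$. Taking $b=x$ shows that $\rho_x\le\tau_x$. Let
$\lhd$ be the interval order given by the intervals $[\rho_x,\tau_x]$. If
$a\not\prec c$, then $\rho_c\le\tau_a$; thus
\begin{equation}\label{contained}
 a\lhd c\quad\Longrightarrow\quad a\prec c .
\end{equation}
The next theorem is a converse for points that are far apart in $P_n$.

\begin{theorem}\label{Tmain}
Let $P_n$ be a uniform growth order, $n\ge3$. With probability at least
$1-3n^{-2}$, the following holds for every $k\ge1$ and every chain
$a_0\prec a_1\prec\dots\prec a_k$. If
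\begin{equation}\label{large}
 |I(a_{i-1},a_i)|\ge300(\log n)^{1+1/k},\qquad i=1,\dots,k,
\end{equation}
then $a_0\lhd a_k$.
\end{theorem}

\begin{proof}
Assume the conclusion of Lemma \ref{Lall}, and suppose that \eqref{large}
holds but $a_0\lhd a_k$ fails. Then there is a point $b\not\prec a_k$ with
$\tau_b\le\tau_{a_0}$. Put $m_0:=\tau_{a_0}$, and $m_i:=a_i$ for $i\ge1$.
Since $|I(a_0,a_1)|>R$, we have $m_0<a_1$. In particular
$b\le\tau_b<a_k$, so $b\ne a_k$, and hence $b\not\preceq a_i$ for every $i$.

We have $F_b(m_i)\ge R$ for all $i$. Further, $F_{a_0}(m_0)=R$, and
$F_{a_i}(m_i)=1$ for $i\ge1$. Thus \eqref{all} applies with
$(a,m,c)=(a_{i-1},m_{i-1},a_i)$ for $i=1,\dots,k$. The product of these
inequalities telescopes, and \eqref{ybound} gives
\[
 \prod_{i=1}^k|I(a_{i-1},a_i)|
 \le(101\log n)^k\,\frac{y_b(m_k)}{y_b(m_0)}
 \le2.5\cdot101^k(\log n)^{k+1}.
\]
By \eqref{large}, the left-hand side is at least $300^k(\log n)^{k+1}$, a
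contradiction.
\end{proof}

\begin{corollary}\label{Cmain}
Let $P_n$ be a uniform growth order, $n\ge3$. With probability at least
$1-3n^{-2}$, both of the following hold.
\begin{enumerate}
\item No two intervals with at least $300\log^2n$ points each are unrelated.
\item For every $k\ge1$ and every subposet $Q$ of $P_n$ with $|Q|\ge2r$,
where $r=2k+1$,
\begin{equation}\label{density}
 \tind(\rr,Q)\le\frac{600k(\log n)^{1+1/k}}{|Q|}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{Tmain}, \eqref{ferrers} and \eqref{contained}, two chains
that satisfy \eqref{large} are not unrelated. The case $k=1$ gives (i).

For (ii), let $M:=300(\log n)^{1+1/k}$; we may assume $M\le|Q|$. Choose
distinct points $x_0,\dots,x_{2k},x'_0,\dots,x'_{2k}$ of $Q$ at random.
Suppose that $x_0\prec\dots\prec x_{2k}$ and $x'_0\prec\dots\prec x'_{2k}$
are unrelated chains. Then at least one of the $2k$ intervals
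$I(x_{2i-2},x_{2i})$ and $I(x'_{2i-2},x'_{2i})$ of $P_n$ has fewer than $M$
points. But given $x_{2i-2}$ and $x_{2i}$ spanning such an interval, the
probability that $x_{2i-1}$ lies in it is at most $(M-2)/(|Q|-2)\le M/|Q|$.
The same holds for the second chain, and \eqref{density} follows by summing.
\end{proof}

\begin{example}
The constants are small enough to be used at physical scales. Take
$n=10^{240}$, roughly the volume of the observable universe in Planck units.
Whatever the weights $t_k$, the probability that $P_n$ has two unrelated
intervals with $10^8$ or more points each is less than $10^{-479}$.
\end{example}

The order $\log^2n$ cannot be improved.

\begin{theorem}\label{Tsharp}
There are $\gamma>0$ and $p=p(n)$ such that, with high probability, $P_{n,p}$
has two unrelated intervals with at least $\gamma\log^2n$ points each.
\end{theorem}

\begin{proof}
Let $N$ be a large integer, $K:=\log N$ and $p:=K/N^2$. We find $T\le4N^3$
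such that $P_{2T,p}$ has two unrelated intervals of size at least $K^2/16$
with probability at least $N^{-C}$, for an absolute constant $C$. The theorem
then follows by taking $N=\lfloor n^{1/(C+4)}\rfloor$ and using disjoint
blocks as in Example \ref{Eperc}.

Consider transitive percolation on all positive integers, and follow the set
$U_1(m)\cup U_2(m)$ until it has $2N$ points. The times between its successive
increases are independent of the edges inside it. Each has mean at most
$1/p$, so by Markov's inequality there is a number $T\le4N/p$ such that the
size $2N$ is reached exactly at time $T$ with probability at least $p/(8N)$.

A point that joins the set when it has size $s$ has exactly one parent in it
with probability at least $(1-p)^{s-1}$. Hence, with probability at least
$(1-p)^{2N^2}=N^{-O(1)}$, the edges on the $2N$ points form a forest with
roots $1$ and $2$. Given this, each new point has chosen its parent uniformly.
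The two trees then have equal size with probability $1/(2N-1)$, and in this
case they are independent random recursive trees on $N$ points.

In such a tree, let $f(v)$ be the size of the subtree rooted at $v$, and let
\[
 w:=\sum_v\min\bigl(1,Kf(v)/N\bigr).
\]
The expected number of $v$ with $f(v)=i$ is $N/(i(i+1))$ for $i<N$; this is
well known and follows by induction on $N$. Therefore
$\E w\ge K\sum_{i\le N/K}1/(i+1)\ge K^2/2$. Since $w\le N$, we have
$\P(w\ge K^2/4)\ge1/N$.

Thus, with probability at least $N^{-O(1)}$, the sets $U_1(T)$ and $U_2(T)$
are disjoint trees with $N$ points and $w\ge K^2/4$ each. By reflection, and
independently, the same holds for the sets $D_1$ and $D_2$ of points in
$(T,2T]$ that are $\preceq c_1:=2T$ and $\preceq c_2:=2T-1$, respectively.
Condition on the edges inside the two halves of $[2T]$, and suppose that both
events occur.

With probability $(1-p)^{2N^2}$ there is no edge from $U_1(T)$ to $D_2$ or
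from $U_2(T)$ to $D_1$. Then $1\not\preceq c_2$ and $2\not\preceq c_1$, so
$I(1,c_1)$ and $I(2,c_2)$ are unrelated. A point $v\in U_i(T)$ lies in
$I(i,c_i)$ with probability
\[
 1-(1-p)^{Nf(v)}\ge\tfrac12\min\bigl(1,Kf(v)/N\bigr).
\]
The number of such $v$ has mean at least $K^2/8$ and is at most $N$, so it is
at least $K^2/16$ with probability at least $1/N$. This event for $i=1$, the
one for $i=2$, and the absence of the edges above depend on disjoint sets of
edges. Hence all three occur with probability at least $N^{-O(1)}$.
\end{proof}

\section{Spacetimes}\label{Sspace}

We can now answer the question in the introduction. The subposets in the next
theorem may be selected after $P_n$ has been seen, and they need not be
convex. Thus intervals, their random samples and all other coarse-grainings
by deletion of points are included.

\begin{theorem}\label{Tspace}
Let $(P_n)$ be any sequence of csg orders, or more generally of uniform
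growth orders, on a common probability space. Almost surely, the following
holds. If subposets $Q_n$ of $P_n$ converge to a spacetime limit along some
subsequence, then along this subsequence
\[
 |Q_n|\le(\log n)^{1+o(1)}.
\]
\end{theorem}

\begin{proof}
By the Borel--Cantelli lemma, almost surely the conclusion of Corollary
\ref{Cmain} holds for all large $n$. Suppose that $Q_n\to\Pi_\Omega$, fix
$k$, and let $r=2k+1$. By \eqref{positive}, $\tind(\rr,Q_n)$ has a positive
limit. Hence \eqref{density} gives $|Q_n|=O\bigl((\log n)^{1+1/k}\bigr)$, and
$k$ is arbitrary.
\end{proof}

Below the size $\log n$ there is no restriction at all. In particular, the
exponent $1$ in Theorem \ref{Tspace} is best possible for every spacetime
limit.

\begin{theorem}\label{Tsmall}
Let $N=N(n)$ be integers with $N\to\infty$ and $N=o(\log n)$, and let
$p=32^{-N}$. For every poset limit $\Pi$ there are posets $Q_n\to\Pi$ with
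$|Q_n|=N$ such that, with high probability, $P_{n,p}$ has a subposet
isomorphic to $Q_n$.
\end{theorem}

\begin{proof}
Put $B:=1/p$. Choose finite posets $H_n\to\Pi$ whose sizes $d=d(n)$ grow so
slowly that $d=o(N)$ and $B^{d^2+4}\le n$ for large $n$. Obtain $Q_n$ by
replacing each point of $H_n$ by a chain of $\lfloor N/d\rfloor$ or
$\lceil N/d\rceil$ points, with $N$ points in all. A fixed number of random
points of $Q_n$ lie in different chains with high probability, and these
chains are asymptotically uniformly distributed. Hence $Q_n\to\Pi$.

List $Q_n$ as $q_1,\dots,q_N$ in a linear extension in which each of the $d$
chains is consecutive, and divide $[NB]$ into $N$ blocks of length $B$. We
select a point $v_i$ in the $i$th block. If $q_i$ is the bottom of its chain,
let $v_i$ be the first point of the block. Otherwise, let $v_i$ be the first
child of $v_{i-1}$ in the block; there is one with probability
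$1-(1-p)^B\ge1/2$. We require further that, whenever one of the $d$ chains
precedes another, there is an edge from the point selected for the top of the
former to the point selected for the bottom of the latter. These are at most
$d^2$ edges, none of which has been examined. Thus the construction succeeds
with probability at least $2^{-N}p^{d^2}$.

Condition on success and on $v_1,\dots,v_N$. The edges not used in the
construction are independent, and each has probability $p$ or $0$. Consider
paths between two selected points that have no selected interior point and
are not one of the edges used. Their expected number is at most
\[
 N^2p(1+p)^{NB}\le N^2(e/32)^N<\tfrac12 .
\]
If there is no such path, then $v_1,\dots,v_N$ induce a copy of $Q_n$. Hence
$P_{NB,p}$ contains a copy with probability at least
$2^{-N-1}p^{d^2}\ge p^{d^2+1}$. There are at least $B^{d^2+2}$ disjoint
blocks of length $NB$ in $[n]$, so the probability that none contains a copy
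is at most $e^{-B}$.
\end{proof}

\section{Limits of the whole order}\label{Ssemi}

Let $\cH$ be the set of weakly increasing functions $h:(0,1)\to[0,\infty]$.
For $h\in\cH$, define
\[
 g_h(x):=\sup\Bigl\{y\in[x,1]:\int_x^y\frac{h(s)}s\dd s\le1\Bigr\},
\]
and let $\Pi_h$ be the poset limit given by $(0,1)$ with Lebesgue measure,
where $x$ precedes $y$ if $g_h(x)<y$. This is the semiorder denoted $T_r$ in
\cite{BG}, with $r(s)=h(s)/s$. Sufficient conditions for convergence to $T_r$
are given there. We need a version with no hypothesis beyond convergence of
the mean numbers of parents, so we give a full proof. It follows the growth of
$F_a(m)$, as is customary for random graph orders; see \cite{PT,BG}.

For a classical sequential growth model, let $\kappa(m):=\E|S_{m+1}|$ and
$p_m:=\kappa(m)/m$. Thus $p_m$ is the probability of each possible edge into
$m+1$.

\begin{lemma}\label{Lchain}
The function $\kappa$ is weakly increasing. Moreover, $(F_a(m))_{m\ge a}$ is a
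Markov chain with increments $0$ and $1$, and
\begin{equation}\label{step}
 \P\bigl(F_a(m+1)=f\mid F_a(m)=f\bigr)=\prod_{j=m-f+1}^m(1-p_j).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\binom{m+1}k/\binom mk$ increases with $k$. Hence $|S_{m+2}|$
stochastically dominates $|S_{m+1}|$, which proves the first claim. By
\eqref{csg}, $S_{m+1}$ avoids a given set of $f$ points with probability
$\lambda(m-f)/\lambda(m)$. In particular $1-p_j=\lambda(j-1)/\lambda(j)$, and
\eqref{step} follows.
\end{proof}

\begin{theorem}\label{Tlim}
Let $(P_n)$ be csg orders, with corresponding functions $\kappa_n$, and let
$h\in\cH$. If
\begin{equation}\label{kappa}
 \kappa_n(\lceil xn\rceil)/\log n\to h(x)
\end{equation}
at every continuity point $x$ of $h$, then $P_n\pto\Pi_h$.
\end{theorem}

\begin{proof}
Fix $0<x<y<1$ with $y\ne g_h(x)$, and let $a:=\lceil xn\rceil$ and
$c:=\lceil yn\rceil$. We show that
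\begin{equation}\label{pair}
 \P(a\prec c)\to\ind{g_h(x)<y}.
\end{equation}
By dominated convergence, the function
$\ind{\lceil xn\rceil\prec\lceil yn\rceil}$ on $(0,1)^2$ then converges to
$\ind{g_h(x)<y}$ in $L^1$, in probability. This implies convergence of every
$\tind(H,P_n)$.

Suppose first that $y<g_h(x)$. Then $h$ is bounded on $(0,y')$ for some
$y'>y$. Also $\beta:=\int_x^yh(s)s^{-1}\dd s<1$, because $\beta=1$ would imply
that $h>0$ beyond $y$, and hence that $g_h(x)=y$. By \eqref{kappa} and bounded
convergence, $\sum_{a\le j<c}p_j=(\beta+o(1))\log n$. The expected number of
paths from $a$ to $c$ is therefore
\[
 p_{c-1}\prod_{a<j<c}(1+p_{j-1})\le n^{\beta-1+o(1)}\to0 .
\]

Suppose now that $y>g_h(x)$. Using a lower Riemann sum, choose continuity
points $x<x_0<\dots<x_q<y$ of $h$ and finite numbers $r_i$ with
$0<r_i<h(x_{i-1})/x_i$ and $\sum_ir_i(x_i-x_{i-1})>1$. By \eqref{kappa} and
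Lemma \ref{Lchain}, there are $\delta,r>0$ such that, for large $n$,
\begin{align}
 p_j&\ge r_i(\log n)/n, &&(x_{i-1}-\delta)n\le j\le x_in,\label{pi}\\
 p_j&\ge r(\log n)/n, &&x_0n\le j\le n.\label{pr}
\end{align}
Choose $0=\alpha_0<\dots<\alpha_q=1$ with
$\alpha_i-\alpha_{i-1}<r_i(x_i-x_{i-1})$, and put
$f_i:=\lceil(n/\log^2n)^{\alpha_i}\rceil$.

By \eqref{step} and \eqref{pi}, at times between $x_{i-1}n$ and $x_in$ the
chain $F_a$ leaves a state $f\le f_q$ with probability at least
$(1-o(1))fr_i(\log n)/n$, uniformly in $f$. The sum of independent geometric
waiting times with these parameters, for $f_{i-1}\le f<f_i$, has mean
$(\alpha_i-\alpha_{i-1}+o(1))n/r_i$ and variance $O(n^2/\log^2n)$. Hence
Chebyshev's inequality and induction on $i$ show that
$F_a(\lceil x_in\rceil)\ge f_i$ with high probability.

Let $f^*:=\lceil n/\sqrt{\log n}\rceil$. By \eqref{step} and \eqref{pr}, at
times between $x_qn$ and $n$ the chain leaves a state $f\le f^*$ with
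probability at least $\frac12\min(1,rf(\log n)/n)$. The corresponding waiting
times have total mean at most
\[
 \sum_{f_q\le f<f^*}2\Bigl(1+\frac n{rf\log n}\Bigr)=o(n).
\]
Thus $F_a(c-1)\ge f^*$ with high probability. Given this, \eqref{step} and
\eqref{pr} show that $a\not\prec c$ with probability at most
$\exp(-r\sqrt{\log n})$. This proves \eqref{pair}.
\end{proof}

\begin{corollary}\label{Clim}
A poset limit is the limit in probability of a sequence of csg orders if and
only if it equals $\Pi_h$ for some $h\in\cH$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lchain} and Helly's selection theorem, every sequence of models
has a subsequence satisfying \eqref{kappa} for some $h\in\cH$. Theorem
\ref{Tlim}, applied along this subsequence, shows that the condition is
necessary.

Conversely, it suffices to attain \eqref{kappa} for each $h\in\cH$. Suppose
first that $h$ is a step function with finite values $0=h_0<\dots<h_q$ and
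jumps at $x_1<\dots<x_q$. Let $k_i:=\lfloor h_i\log n\rfloor$ and $t_0:=1$.
For large $n$, define $t_{k_1},\dots,t_{k_q}$ successively by
\[
 \binom{\lceil x_in\rceil}{k_i}t_{k_i}
 =\binom{\lceil x_in\rceil}{k_{i-1}}t_{k_{i-1}},
\]
and let all other weights be $0$. For fixed $x$, the ratio of the terms with
$k=k_i$ and $k=k_{i-1}$ in $\lambda(\lceil xn\rceil)$ is
$(1+o(1))(x/x_i)^{k_i-k_{i-1}}$. Hence, at a continuity point where
$h(x)=h_i$, the term with $k=k_i$ dominates, and \eqref{kappa} holds.

Every $h\in\cH$ is a limit of such step functions at its continuity points.
This mode of convergence of monotone functions is metrizable, so a diagonal
choice of the models completes the proof.
\end{proof}

\begin{remark}
Janson \cite{Jsemi} proved that every limit of finite semiorders is given by
the order $g(x)<y$ on $[0,1]$ for a unique weakly increasing right-continuous
$g:[0,1]\to[0,1]$ with $g(x)\ge x$. For $h\in\cH$, a change of variables
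gives $g_h(\theta x)\le\theta g_h(x)$ when $1\le\theta\le1/x$. Thus $g_h$ is
continuous on $(0,1]$, and by uniqueness a semiorder limit can arise from csg
orders only if $g(x)/x$ is weakly decreasing. For example, an antichain placed
below a chain of the same size arises in the limit, with $h=0$ on $(0,1/2)$
and $h=\infty$ on $[1/2,1)$, but the reversed order does not.
\end{remark}

Corollary \ref{Cmain} shows that limits of intervals much larger than
$\log^2n$ contain no $\mathbf3+\mathbf3$. We do not know whether the list in
Corollary \ref{Clim} has an analogue for intervals.

\begin{problem}
Let $I_n$ be intervals in csg orders $P_n$, with $|I_n|/\log^2n\to\infty$ in
probability and $I_n\pto\Pi$. Must $\Pi$ be a semiorder limit?
\end{problem}

\end{document}
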